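\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bs{\boldsymbol{s}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\bx{\boldsymbol{x}}
\newcommand\be{\boldsymbol{e}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\bv{\boldsymbol{v}}
\newcommand\bw{\boldsymbol{w}}
\newcommand\bz{\boldsymbol{z}}
\newcommand\bb{\boldsymbol{b}}
\newcommand\bh{\boldsymbol{h}}
\newcommand\bn{\boldsymbol{n}}
\newcommand\bq{\boldsymbol{q}}
\newcommand\bC{\boldsymbol{C}}
\newcommand\bQ{\boldsymbol{Q}}
\newcommand\bTheta{\boldsymbol{\Theta}}
\newcommand\bA{\mathbf{A}}
\newcommand\bG{\mathbf{G}}
\newcommand\bI{\mathbf{I}}
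\newcommand\bL{\mathbf{L}}
\newcommand\bM{\mathbf{M}}
\newcommand\bN{\mathbf{N}}
\newcommand\bS{\mathbf{S}}
\newcommand\D{\mathrm{D}}
\newcommand\po{p_{\mathrm{o}}}
\newcommand\pe{p_{\mathrm{e}}}
\DeclareMathOperator{\tr}{tr}

\title[Hyperbolicity of the modified 13-moment system]
  {A Short Proof of the Local Hyperbolicity of the Modified 13-Moment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Fan and Li showed, with the help of computer algebra, that their
modified 13-moment system is hyperbolic whenever
$\rho^{-2}\bs^T\bTheta^{-1}\bs$ is small. We give a short proof by
hand. A linear change of coordinates leaves two parameters, a
reflection splits the eigenvalue problem in two, and one table of signs
locates the eigenvalues. The same table proves hyperbolicity up to the
threshold $0.095$, previously obtained from plots, and an example shows
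that the best threshold is at most $0.1$.
\end{abstract}

\maketitle

\section{Introduction}

Among the fluid models derived from the Boltzmann equation, the
13-moment system of Grad \cite{Grad} is the classical one beyond the
Navier--Stokes equations. For 1D flows it is hyperbolic around the
equilibrium \cite{Muller}. Cai, Fan and Li \cite{CFL} discovered that
this fails in 3D. They repaired the defect by expanding the phase
density about a Gaussian, whose covariance is the temperature tensor
$\bTheta$, and by replacing the heat flux with a vector $\bs$ adapted
to this Gaussian. Their main theorem
\cite[Theorems 4.2 and 4.3]{CFL} states that the resulting system is
hyperbolic when
\begin{equation} \label{eq:eta}
\eta := \rho^{-2} \bs^T \bTheta^{-1} \bs
\end{equation}
is below a positive constant. Later work extended the expansion to
arbitrary order \cite{FanLi}, treated quantum gases \cite{DFL}, and
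obtained global hyperbolicity by altering the equations
\cite{Framework, Projection}. For the theorem itself we know of no proof
other than the original one.

The theorem does not follow from continuity alone, because the
coefficient matrix has eigenvalues of multiplicities $5$, $2$ and $2$
at the equilibrium. The proof in \cite{CFL} computes the characteristic
polynomial of a $13\times13$ matrix depending on general $\bTheta$ and
$\bs$. It then treats four situations, by three annihilating polynomial
identities for that matrix and the resultant of two polynomials of
degrees $4$ and $9$. The threshold $0.095$ is read from plots.

The proof below needs none of these computations. The convection terms
are invariant under all invertible linear changes of coordinates, so we
may take $\bTheta = \bI$ and put $\bs$ in a coordinate plane. Reflection
in this plane separates four unknowns from the other nine. Eigenvalues
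from different groups are then allowed to coincide, which removes the
resultant. Within each group the eigenvectors are found by substitution,
and the intermediate value theorem gives enough real eigenvalues. The
two closest eigenvalues of the larger group are separated by a point at
which the relevant polynomial takes a simple product form.

The shape of the argument owes something to \cite{CFL}. Our two
polynomials are, up to constants, the two factors found there, and the
idea of separating their small roots by sign changes is also from that
paper. Successive substitution is a standard way to find eigenvectors of
moment systems (see \cite{FanLi}), and affine invariance has been used
for other closures (see \cite{ZCHY}). No result of these papers is used
in our proofs.

Section \ref{sec:algebra} recalls some elementary facts. Section
\ref{sec:moments} sets up the moment equations and reproves the negative
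result on Grad's system in a few lines. The main theorem is proved in
Sections \ref{sec:equations} and \ref{sec:local}, and the threshold is
estimated in Section \ref{sec:size}. Section \ref{sec:conclusion}
concludes the paper.

\section{Algebraic preliminaries} \label{sec:algebra}

Repeated indices are summed from $1$ to $3$, and
$\partial_l = \partial/\partial x_l$.

\begin{definition}
The system $\partial_t \bw + \bM_l(\bw)\partial_l \bw = \bQ(\bw)$ is
\emph{hyperbolic} at the state $\bw$ if, for every nonzero
$\bn \in \mathbb{R}^3$, the matrix $n_l \bM_l(\bw)$ has a basis of real
eigenvectors.
\end{definition}

We shall use the facts that eigenvectors with distinct eigenvalues are
linearly independent, and that a diagonalizable matrix $\bA$ satisfies
$\ker \bA^2 = \ker \bA$. The following classical inequality is needed
only for the upper bound in Section \ref{sec:size}.

\begin{lemma}[Laguerre] \label{lem:Laguerre}
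If all roots of a real polynomial $p$ are real, then
$p p'' \leqslant (p')^2$ on $\mathbb{R}$.
\end{lemma}
\begin{proof}
Away from the roots $\lambda_i$, we have
$(p'/p)' = -\sum_i (\lambda - \lambda_i)^{-2} \leqslant 0$.
\end{proof}

\section{Moment equations and Grad's closure} \label{sec:moments}

\subsection{Moments of the Boltzmann equation}
Let $f(t,\bx,\bxi)$ be a phase density, governed by
$\partial_t f + \xi_l \partial_l f = Q(f,f)$. Write
$\langle g \rangle = m\int_{\mathbb{R}^3} g \,\mathrm{d}\bxi$, with $m$
the molecular mass, and set
\[
\rho = \langle f \rangle, \quad
\rho \bu = \langle \bxi f \rangle, \quad
\bC = \bxi - \bu, \quad
\rho \theta_{ij} = \langle C_i C_j f \rangle, \quad
q_{ijk} = \langle C_i C_j C_k f \rangle.
\]
Throughout, $\rho > 0$ and $\bTheta = (\theta_{ij})$ is positive
definite, with inverse $(\theta^{ij})$. The scalar temperature is
$\theta = \theta_{jj}/3$ and the heat flux is $q_i = q_{ijj}/2$. Put
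$\D = \partial_t + u_l \partial_l$. For a polynomial $\phi(\bC)$ with
constant coefficients, the product rule gives
\begin{equation} \label{eq:transfer}
\langle \phi\, (\partial_t f + \xi_l \partial_l f) \rangle
= \D \langle \phi f \rangle + \langle \phi f \rangle \partial_l u_l
+ \partial_l \langle C_l \phi f \rangle
+ \Big\langle \frac{\partial \phi}{\partial C_i}
   (\D u_i + C_l \partial_l u_i) f \Big\rangle.
\end{equation}
The choices $\phi = 1, C_i, C_i C_j$ yield ten equations common to both
13-moment systems:
\begin{equation} \label{eq:ten}
\begin{aligned}
& \D \rho + \rho\, \partial_l u_l = 0, \\
& \D u_i + \rho^{-1} \theta_{il} \partial_l \rho
   + \partial_l \theta_{il} = 0, \\
& \D \theta_{ij} + \theta_{il} \partial_l u_j + \theta_{jl} \partial_l u_i
   + \rho^{-1} \partial_l q_{ijl} = P_{ij}.
\end{aligned}
\end{equation}
Here and below, $P$ denotes collision terms. They contain no derivatives
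and play no part in hyperbolicity.

\subsection{Loss of hyperbolicity for Grad's closure} \label{sec:Grad}
Grad's system \cite{Grad}, in the variables of \cite{CFL}, consists of
\eqref{eq:ten} with
$q_{ijk} = \frac25 (q_i \delta_{jk} + q_j \delta_{ik} + q_k \delta_{ij})$
and
\begin{equation} \label{eq:Grad}
\begin{split}
\D q_i &- (\theta_{ij}\theta_{jl} - 2\theta\theta_{il}
    + \theta^2 \delta_{il}) \partial_l \rho
  + \tfrac75 q_i \partial_l u_l + \tfrac75 q_l \partial_l u_i
  + \tfrac25 q_l \partial_i u_l \\
&- \rho \theta_{il} \big( \partial_j \theta_{jl}
    - \tfrac76 \partial_l \theta_{jj} \big)
  + 2\rho\theta \big( \partial_l \theta_{il}
    - \tfrac13 \partial_i \theta_{jj} \big) = P_i.
\end{split}
\end{equation}
The next theorem contains the result of \cite[Section 3.4]{CFL} that
every neighbourhood of an equilibrium includes non-hyperbolic states.
The three variables in its proof are those singled out by the computer
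calculation there.

\begin{theorem}
Grad's system is not hyperbolic at any state with $\bq = 0$ and
$\bTheta \neq \theta \bI$.
\end{theorem}
\begin{proof}
Rotate the axes so that the first one is not an eigendirection of
$\bTheta$ and $\theta_{13} = 0$. Then $\theta_{12} \neq 0$. Let
$\bA = \bM_1 - u_1 \bI$, and let $\be_w$ be the coordinate vector of the
variable $w$. The derivative $\partial_1 \theta_{23}$ enters
\eqref{eq:ten} and \eqref{eq:Grad} only through $\D$, so
$\bA \be_{\theta_{23}} = 0$. The coefficients of $\partial_1 u_3$ and
$\partial_1 q_3$ give
\[
\bA \be_{u_3} = \theta_{11} \be_{\theta_{13}}
  + \theta_{12} \be_{\theta_{23}}, \qquad
\bA \be_{q_3} = \frac{2}{5\rho} \be_{\theta_{13}}.
\]
Hence $2\be_{u_3} - 5\rho\theta_{11} \be_{q_3}$ lies in $\ker \bA^2$ but
not in $\ker \bA$.
\end{proof}

\section{The modified 13-moment system}

\subsection{The equations} \label{sec:equations}
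The ansatz of \cite{CFL} is
\begin{equation} \label{eq:ansatz}
f = \Big[ 1 + \frac{\bs^T \bTheta^{-1} \bC}{5\rho}
   \big( \bC^T \bTheta^{-1} \bC - 5 \big) \Big]
  \frac{\rho}{m \sqrt{\det (2\pi\bTheta)}}
  \exp \Big( -\frac12 \bC^T \bTheta^{-1} \bC \Big).
\end{equation}
The modified system is obtained by inserting it into the Boltzmann
equation and testing against $1$, $C_i$, $C_i C_j$ and
$\theta^{jk} C_i C_j C_k$.

The even moments of \eqref{eq:ansatz} are those of the Gaussian. For the
odd ones, let $\bz$ be a standard Gaussian vector in $\mathbb{R}^3$ and
recall that $\mathbb{E}[(|\bz|^2 - 5) g(\bz)] = (d-2)\mathbb{E}[g(\bz)]$
for a homogeneous polynomial $g$ of degree $d$. Thus
$\langle \bC f \rangle = 0$, and
\begin{equation} \label{eq:closure}
\begin{aligned}
q_{ijk} &= \tfrac25 (s_i \theta_{jk} + s_j \theta_{ik} + s_k \theta_{ij}), \\
\langle C_i C_j C_k C_l f \rangle &= \rho (\theta_{ij}\theta_{kl}
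  + \theta_{ik}\theta_{jl} + \theta_{il}\theta_{jk}).
\end{aligned}
\end{equation}
Take $\phi = C_i C_j C_k$ in \eqref{eq:transfer}, eliminate $\D \bu$ by
\eqref{eq:ten}, and contract with $\theta^{jk}$. This gives
\begin{equation} \label{eq:last}
\theta^{jk} \big( \D q_{ijk} + q_{ijk} \partial_l u_l
  + q_{ljk} \partial_l u_i + 2 q_{ijl} \partial_l u_k
  + \rho \theta_{il} \partial_l \theta_{jk}
  + 2 \rho \theta_{jl} \partial_l \theta_{ik} \big) = P_i.
\end{equation}
The modified system is \eqref{eq:ten}, \eqref{eq:closure} and
\eqref{eq:last}. Since $\theta^{jk} \D q_{ijk}$ equals $2 \D s_i$ plus
terms in $\D \bTheta$, it can be solved for the time derivatives of
$\tilde{\bw} = (\rho, \bu, \bTheta, \bs)$:
\[
\partial_t \tilde{\bw} + \tilde{\bM}_l(\tilde{\bw}) \partial_l \tilde{\bw}
  = \tilde{\bQ}(\tilde{\bw}).
\]
There is no need to carry this out. The eigenvector equations for
$n_l \tilde{\bM}_l$, with eigenvalue $\bu \cdot \bn + \lambda$, are
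obtained directly from \eqref{eq:ten} and \eqref{eq:last}: drop the
collision terms, and replace $\D w$ by $-\lambda w'$ and $\partial_l w$
by $n_l w'$, where $w'$ is the variation of the quantity $w$.

\subsection{Hyperbolicity near the equilibrium} \label{sec:local}
Let $\bN(\alpha,\beta)$ be the matrix $\tilde{\bM}_1$ at the state
\[
\rho = 1, \quad \bu = 0, \quad \bTheta = \bI, \quad
\bs = \tfrac52 \bb, \qquad \text{where } \bb = (\alpha, \beta, 0)^T.
\]
Our first lemma reduces every state and every direction to this one.

\begin{lemma} \label{lem:normal}
For every state and every $\bn \neq 0$, the matrix $n_l \tilde{\bM}_l$
is similar to $(\bu \cdot \bn) \bI + \kappa \bN(\alpha,\beta)$, for some
real $\kappa$, $\alpha$, $\beta$ with $\alpha \geqslant 0$ and
$\alpha^2 + \beta^2 = \frac{4}{25} \eta$.
\end{lemma}
\begin{proof}
The velocity only shifts the eigenvalues, so let $\bu = 0$. Multiplying
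$\rho$ and $\bs$ by the same positive constant preserves the left sides
of \eqref{eq:ten} and \eqref{eq:last} up to constant factors, so let
$\rho = 1$. In these equations every summation pairs an index of
$\partial_l$ or $\theta^{jk}$ with an index of $u$, $\theta$ or $q$. The
left sides therefore keep their form under
\[
\bx \mapsto \bL\bx, \quad \bu \mapsto \bL\bu, \quad
\bTheta \mapsto \bL\bTheta\bL^T, \quad \bs \mapsto \bL\bs, \quad
\bn \mapsto \bL^{-T}\bn
\]
for any constant invertible matrix $\bL$. None of these operations
changes $\eta$. Take $\bL = \bG\bTheta^{-1/2}$ with $\bG$ orthogonal, so
that $\bTheta$ becomes $\bI$. Choose the first row of $\bG$ parallel to
$\bTheta^{1/2}\bn$, with its sign such that $(\bL\bs)_1 \geqslant 0$, and
the third row orthogonal to $\bTheta^{-1/2}\bs$. Then $\bn$ becomes
$(\kappa,0,0)^T$ and $\bs$ becomes $\frac52 (\alpha,\beta,0)^T$.
\end{proof}

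Denote the variation of $(\rho, \bu, \bTheta, \bs)$ by
$(r, \bv, \bS, \frac52 \bh)$, and put $\be = (1,0,0)^T$ and
$\mu = \lambda - \alpha$. By \eqref{eq:closure},
\begin{align*}
q_{ijk} &= b_i \delta_{jk} + b_j \delta_{ik} + b_k \delta_{ij}, \\
q'_{ijk} &= h_i \delta_{jk} + h_j \delta_{ik} + h_k \delta_{ij}
  + b_i S_{jk} + b_j S_{ik} + b_k S_{ij}.
\end{align*}
The eigenvector equations for $\bN(\alpha,\beta)$ are thus
\begin{subequations} \label{eq:eig}
\begin{align}
\lambda r &= v_1, \qquad \lambda \bv = r \be + \bS\be, \label{eq:eig1} \\
\mu \bS &= (\bv + \bh) \be^T + \be (\bv + \bh)^T + h_1 \bI
  + \bb (\bS\be)^T + (\bS\be) \bb^T, \label{eq:eig2} \\
\lambda \big( 5\bh + (\tr \bS) \bb + 2 \bS\bb \big)
  &= (\tr \bS + 2 \bb \cdot \bv) \be + 2 \bS\be
  + 7 (\alpha \bv + v_1 \bb). \label{eq:eig3}
\end{align}
\end{subequations}
Since $b_3 = 0$, they split into four equations for the unknowns
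$v_3, S_{13}, S_{23}, h_3$, which are \emph{odd} under
$x_3 \mapsto -x_3$, and nine equations for the remaining \emph{even}
unknowns. We call a vector odd if its even entries vanish, and even if
its odd entries vanish. Define
\begin{equation} \label{eq:poly}
\begin{aligned}
c(\lambda) &= 5\lambda^3 - 8\alpha\lambda^2 - 7\lambda - 7\alpha, \\
a(\lambda) &= 5\lambda^5 - 9\alpha\lambda^4 - 26\lambda^3
  - 18\alpha\lambda^2 + (15 + 48\alpha^2)\lambda - 15\alpha, \\
\po(\lambda) &= \mu c + 2\beta^2\lambda^2, \\
\pe(\lambda) &= a\,(\mu c + 6\beta^2\lambda^2)
  + 2\beta^2\lambda (\lambda^3 - 2\lambda + \alpha)(8\lambda^3 + 21\mu).
\end{aligned}
\end{equation}
The polynomials $\po$ and $\pe$ have degrees $4$ and $9$, with positive
leading coefficients.

\begin{lemma} \label{lem:roots}
Every complex root $\lambda \neq \alpha$ of $\po$ (respectively $\pe$)
is an eigenvalue of $\bN(\alpha,\beta)$ with an odd (respectively even)
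eigenvector, which may be taken real if $\lambda$ is real. If
$\beta = 0$, then $\lambda = \alpha$ has both an odd and an even real
eigenvector.
\end{lemma}
\begin{proof}
Let $\mu \neq 0$. The odd parts of \eqref{eq:eig1} and \eqref{eq:eig2}
say that
\[
S_{13} = \lambda v_3, \qquad
h_3 = (\lambda^2 - 2\alpha\lambda - 1) v_3, \qquad
S_{23} = \beta\lambda v_3/\mu.
\]
The third component of \eqref{eq:eig3} is
$\lambda(5h_3 + 2\alpha S_{13} + 2\beta S_{23}) = 2S_{13} + 7\alpha v_3$.
After multiplication by $\mu$ it becomes $\po(\lambda) v_3 = 0$.

The even parts of \eqref{eq:eig1} and \eqref{eq:eig2} express all even
unknowns through $r$ and $v_2$:
\begin{gather*}
v_1 = \lambda r, \qquad S_{11} = (\lambda^2 - 1) r, \qquad
3h_1 = H r, \quad \text{where }
  H = \lambda^3 - 3\alpha\lambda^2 - 3\lambda + 3\alpha, \\
S_{12} = \lambda v_2, \qquad
h_2 = (\lambda^2 - 2\alpha\lambda - 1) v_2 - \beta S_{11}, \qquad
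\mu S_{22} = h_1 + 2\beta\lambda v_2, \qquad \mu S_{33} = h_1.
\end{gather*}
The first two components of \eqref{eq:eig3} then read
\begin{align*}
5\lambda h_1 + (\alpha\lambda - 1)(3S_{11} + S_{22} + S_{33})
  - 16\alpha\lambda r + 2\beta(\lambda^2 - 1) v_2 &= 0, \\
c\, v_2 + \beta\lambda \big( 3S_{22} + S_{33} - (4\lambda^2 + 3) r \big) &= 0.
\end{align*}
Multiply both by $\mu$, substitute, and use the identities
\begin{align*}
(5\lambda\mu + 2\alpha\lambda - 2) H
  + 9\mu(\alpha\lambda - 1)(\lambda^2 - 1) - 48\alpha\lambda\mu &= a, \\
4H - 3\mu(4\lambda^2 + 3) &= -(8\lambda^3 + 21\mu).
\end{align*}
The result is
\[
\begin{pmatrix}
a & 2\beta(\lambda^3 - 2\lambda + \alpha) \\
-\beta\lambda(8\lambda^3 + 21\mu) & \mu c + 6\beta^2\lambda^2
\end{pmatrix}
\begin{pmatrix} r/3 \\ v_2 \end{pmatrix} = 0,
\]
and the determinant of this matrix is $\pe(\lambda)$.

Finally, if $\beta = \mu = 0$, then \eqref{eq:eig} is solved by $r = 0$,
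$\bv = \bh = 0$ and any traceless symmetric $\bS$ with $\bS\be = 0$.
Take $S_{23} = 1$ for the odd vector and $S_{22} = -S_{33} = 1$ for the
even one.
\end{proof}

We can now prove the main theorem of \cite{CFL}. Its Theorem 4.2 is the
case $\bn = \be$.

\begin{theorem}[Cai--Fan--Li] \label{thm:main}
There is a constant $\delta > 0$ such that the modified system is
hyperbolic at every state with $\rho^{-2}\bs^T\bTheta^{-1}\bs < \delta$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:normal}, it suffices to find $13$ independent real
eigenvectors of $\bN(\alpha,\beta)$ when $\alpha \geqslant 0$ and
$\alpha^2 + \beta^2$ is small. At $\alpha = \beta = 0$,
\[
\po = \lambda^2 (5\lambda^2 - 7), \qquad
\pe = \lambda^3 (5\lambda^2 - 7)(5\lambda^4 - 26\lambda^2 + 15).
\]
By continuity, we can choose $\delta$ so that $\alpha < \frac12$ and the
signs outside the two middle columns of the following table hold:
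\begin{equation} \label{eq:table}
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccc|cc|cccc}
\lambda & -\infty & -\frac32 & -1 & -\frac12 & 0 & \alpha_*
  & \frac12 & 1 & \frac32 & +\infty \\ \hline
\pe & - & + & - & + & - & + & - & + & - & + \\
\po & + &   &   & - & + &   & - &   &   & +
\end{array}
\end{equation}

\smallskip
\noindent\textbf{First case: $\alpha > 0$.}
We show that the middle columns also hold, for some
$\alpha_* \in (0,\alpha]$. Since $a(0) = -15\alpha$ and
$a(\alpha) = 4\alpha^3(1 - \alpha^2)$, formula \eqref{eq:poly} gives
\begin{equation} \label{eq:key}
\po(0) = 7\alpha^2, \qquad \pe(0) = -105\alpha^3, \qquad
\pe(\alpha) = 8\alpha^5\beta^2(1 - \alpha^2).
\end{equation}
If $\beta \neq 0$, take $\alpha_* = \alpha$. If $\beta = 0$, then
$\pe = (\lambda - \alpha) a c$ with $a(\alpha) > 0 > c(\alpha)$, and we
take $\alpha_*$ slightly smaller than $\alpha$.

By the table, $\pe$ has nine distinct real roots and $\po$ has four.
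Lemma \ref{lem:roots} applies to all of them, because $\pe(\alpha)$ and
$\po(\alpha) = 2\alpha^2\beta^2$ vanish only when $\beta = 0$. We obtain
nine independent even eigenvectors and four independent odd ones, which
together form a basis.

\smallskip
\noindent\textbf{Second case: $\alpha = 0$.}
The outer columns give six distinct real roots of $\pe$ and two of $\po$
with $|\lambda| > \frac12$. Lemma \ref{lem:roots} turns them into eight
independent eigenvectors with nonzero eigenvalues. For $\lambda = 0$,
the equations \eqref{eq:eig} are satisfied whenever
\[
v_1 = 0, \qquad \bS\be = -r\be, \qquad \bh = r\bb - \bv, \qquad
\tr \bS = 2r - 2\bb \cdot \bv.
\]
Here $r, v_2, v_3, S_{22}, S_{23}$ are free, which supplies the
remaining five eigenvectors.
\end{proof}

\begin{remark}
For comparison with \cite{CFL}, put $\sqrt{\eta_1} = \frac52\alpha$ and
$\eta_2 = \frac{25}{4}(\alpha^2 + \beta^2)$. Then $25\po$ and $625\pe$
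are the factors $p_{11} + \eta_2 p_{12}$ and $p_{21} + \eta_2 p_{22}$ of
the characteristic polynomial computed there.
\end{remark}

\subsection{Size of the hyperbolicity region} \label{sec:size}
Let $\delta_{\max}$ be the supremum of the constants $\delta$ allowed in
Theorem \ref{thm:main}. The graphical estimate in
\cite[Section 4.3]{CFL} is $\delta_{\max} \approx 0.095$. The fixed test
points in \eqref{eq:table} are good enough to reach this value.

\begin{theorem}
The modified system is hyperbolic whenever $\eta \leqslant 0.095$, and
it is not hyperbolic at some state with $\eta = 0.1$. In particular,
$0.095 \leqslant \delta_{\max} \leqslant 0.1$.
\end{theorem}
\begin{proof}
Let $\alpha^2 + \beta^2 \leqslant \frac{4}{25} \cdot 0.095 = 0.0152$, so
that $|\alpha| < \frac18$ and $\beta^2 < \frac1{64}$. Only the outer
columns of \eqref{eq:table} need to be checked. The substitution
$(\lambda,\alpha) \mapsto (-\lambda,-\alpha)$ preserves $\po$ and changes
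the sign of $\pe$. We therefore allow both signs of $\alpha$ and consider
only $\lambda = \frac12, \frac32, 1$.

\begin{itemize}
\item At $\lambda = \frac12$ we have $\mu > \frac38$ and
$c = -\frac{23}{8} - 9\alpha < -\frac74$. Hence
$\po \leqslant \mu c + 6\beta^2\lambda^2 < 0$. Moreover
$32a = 141 - 642\alpha + 768\alpha^2 > 0$ and
$\lambda^3 - 2\lambda + \alpha < 0 < 8\lambda^3 + 21\mu$. Thus
$\pe < 0$.

\item At $\lambda = \frac32$ we have $\mu > \frac{11}{8}$,
$c = \frac{51}{8} - 25\alpha > \frac{13}{4}$ and
$32a = -873 - 3234\alpha + 2304\alpha^2 < -432$. The first term of $\pe$
is therefore less than $-52$. The second is
$3\beta^2(\frac38 + \alpha)(27 + 21\mu) < 2$. Thus $\pe < 0$.

\item At $\lambda = 1$ we have $a = -6(1 - \alpha)(1 + 8\alpha)$ and
$c = -(2 + 15\alpha)$, so
\[
\pe(1) = 2(1 - \alpha) \big[ 3(1 - \alpha)(1 + 8\alpha)(2 + 15\alpha)
  - \beta^2 (47 + 123\alpha) \big].
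\]
Use $\beta^2 \leqslant 0.0152 - \alpha^2$ and put
$y = \alpha + 0.12 < 0.245$. The bracket is at least
\begin{align*}
5.2856 + 85.1304\alpha + 314\alpha^2 - 237\alpha^3
&= 0.001088 - 0.468y + (399.32 - 237y) y^2 \\
&\geqslant 0.001088 - 0.468y + 300y^2.
\end{align*}
The last quadratic has negative discriminant. Thus $\pe > 0$.
\end{itemize}
This proves the first assertion.

For the second, take $\alpha = 0.12$ and $\beta = 0.04$, for which
$\eta = 0.1$. With $\lambda = -1 + y$, we have, modulo $y^3$,
\begin{align*}
a &\equiv 0.2688 - 28.6688y + 19.36y^2, \\
\mu c + 6\beta^2\lambda^2 &\equiv -0.2144 - 10.9296y + 27.8048y^2, \\
\lambda(\lambda^3 - 2\lambda + \alpha)(8\lambda^3 + 21\mu)
  &\equiv 35.3024 - 54.1824y - 93.8y^2.
\end{align*}
It follows that $\pe(-1) > 0.055$, $0 < \pe'(-1) < 3.1$ and
$\pe''(-1) > 630$. So $\pe\pe'' > (\pe')^2$ at $-1$, and $\pe$ has a
non-real root by Lemma \ref{lem:Laguerre}. This root is an eigenvalue of
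$\bN(\alpha,\beta)$ by Lemma \ref{lem:roots}.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

After $\bTheta$ is normalized, the local hyperbolicity of the modified
13-moment system comes down to a $2\times2$ determinant, the three
values \eqref{eq:key}, and the explicit kernel at $\alpha = 0$. The
normalization also explains why the criterion involves only
$\rho^{-2}\bs^T\bTheta^{-1}\bs$ and places no restriction on the
anisotropy. Grad's closure is tied to the Euclidean metric and admits no
such reduction: at zero heat flux, any anisotropy creates a Jordan block
in some direction. We have confined $\delta_{\max}$ to $[0.095, 0.1]$,
but have not determined its exact value.

\end{document}
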